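\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Floer}{Floer's theorem}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Per}{\mathscr{P}}
\newcommand{\SB}{\operatorname{SB}}

\numberwithin{equation}{section}

\begin{document}

\title[The Arnold conjecture with and without delay]{The Arnold conjecture with delay follows from the Arnold conjecture without delay}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Albers, Frauenfelder and Schlenk showed that on a closed symplectically aspherical manifold~$M$
the sum of the Betti numbers bounds from below the number of 1-periodic solutions of a
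non-degenerate Hamiltonian delay equation of product form.
They used polyfolds to construct a non-local Floer homology.
We deduce their theorem from the statement of the classical Arnold conjecture for the product of~$M$
with a torus. The deduction uses only Fej\'er's theorem, the Arzel\`a--Ascoli theorem and
the implicit function theorem in finite dimensions.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $(M,\omega)$ be a closed symplectic manifold and $S^1=\R/\Z$.
A smooth function $H\colon M\times S^1\to\R$, written $H_t=H(\cdot,t)$, determines vector fields $X_{H_t}$ by
$\omega(X_{H_t},\cdot)=-dH_t$, and with them the ordinary differential equation
$$
\dot v(t)\,=\,X_{H_t}(v(t)).
$$
Its 1-periodic solutions correspond to the fixed points of the time-1 map. Such a solution is
non-degenerate if $1$ is not an eigenvalue of the differential of this map at the fixed point.
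Call $M$ symplectically aspherical if $[\omega]$ vanishes on $\pi_2(M)$, and put
$\SB(M)=\dim H_*(M;\Z_2)$. The following case of the Arnold conjecture is classical, see~\cite{Flo88,Flo89}.

\begin{Floer}
Let $W$ be a closed symplectically aspherical manifold. If all contractible 1-periodic orbits of a
smooth Hamiltonian $W\times S^1\to\R$ are non-degenerate, then there are at least $\SB(W)$ of them.
\end{Floer}

Now take two smooth functions $H,K\colon M\times S^1\to\R$ and a delay $\tau>0$.
For symplectically aspherical~$M$, Albers, Frauenfelder and Schlenk~\cite{AFS} study the functional
\begin{equation}\label{e:A}
\A(v)\,=\,\int_{\D}\bar v^*\omega-\int_0^1H_t\bigl(v(t)\bigr)\,K_{t-\tau}\bigl(v(t-\tau)\bigr)\,dt
\end{equation}
on smooth contractible loops $v\colon S^1\to M$, where $\bar v\colon\D\to M$ is any disc bounded by~$v$.
Its critical points are the contractible 1-periodic solutions of the Hamiltonian delay equation
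\begin{equation}\label{e:delay}
\dot v(t)\,=\,H_{t+\tau}\bigl(v(t+\tau)\bigr)\,X_{K_t}(v(t))+K_{t-\tau}\bigl(v(t-\tau)\bigr)\,X_{H_t}(v(t)).
\end{equation}
The purpose of this note is to give a simpler proof of their main theorem.

\begin{Thm}[{\cite[Theorem 1.1]{AFS}}]\label{t:main}
Let $(M,\omega)$ be closed and symplectically aspherical, and let $H$, $K$, $\tau$ be as above.
If the Hessian of $\A$ has trivial kernel at every critical point, then the number of critical points of~$\A$,
that is, of contractible 1-periodic solutions of~\eqref{e:delay}, is at least $\SB(M)$.
\end{Thm}

For $K=1$ this is Floer's theorem, so every proof has to contain that theorem or quote it.
We quote it, and we use no other result from symplectic topology.
The argument also applies to the other delay functionals of~\cite{AFS} and, with rational Betti numbers,
to all closed symplectic manifolds, see Remark~\ref{r:more}.

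\medskip\noindent
{\bf Idea of the proof.}
Replace the loop in the delay term of~\eqref{e:A} by one of its Fej\'er means.
This term then depends on finitely many Fourier coefficients, say~$m$.
We let auxiliary variables $q\in\R^m$ accumulate these coefficients as time runs from $0$ to~$1$.
The truncated equation thereby becomes an ordinary Hamiltonian system on $M\times\R^{2m}$ with the boundary conditions
$q(0)=0$ and $p(1)=0$ (Section~\ref{s:modes}).
Two steep shears turn this boundary value problem into a fixed point problem on $M\times T^{2m}$
in which every solution appears exactly $4^m$ times (Section~\ref{s:bvp}).
Since $\SB(M\times T^{2m})=4^m\SB(M)$, Floer's theorem gives the desired bound for the truncated equation.
Non-degeneracy prevents solutions from merging when the truncation is removed (Section~\ref{s:proof}).

\medskip\noindent
{\bf Related works.}
To our knowledge, the only previous proof of Theorem~\ref{t:main} for arbitrary~$\tau$ is the one in~\cite{AFS}.
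It requires compactness for a non-local Floer equation, an M-polyfold Fredholm description of the broken trajectories,
abstract perturbations, a boundary operator and a continuation isomorphism,
and it ends with Floer's computation of the homology without delay.
Here all steps but the last are replaced by elementary arguments, and no Floer equation appears.
The closest earlier reduction to classical Floer theory is the iterated graph construction of~\cite{AFSgraph}.
It treats a special class of equations, the basic examples having delays $j/2^n$,
and in the non-degenerate case it rests on Po\'zniak's theorem on the Floer homology of clean Lagrangian intersections.
Persistence of non-degenerate orbits under a small delay is studied in~\cite{AS}.

Several of our ingredients have a history.
Trading memory for additional variables is the idea of the linear chain trick~\cite{Far},
and reduction to finitely many Fourier modes is familiar from~\cite{CZ}.
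Action functionals whose Hamiltonian term is a function of finitely many averages were studied by
Frauenfelder~\cite{Fra}, who bounded the nullity of their critical points.
For multiplicity results on Hamiltonian systems in Euclidean space with two-point or mixed boundary conditions
see \cite{FoOr,Ull}.
Placing several copies of a problem in a torus and then dividing the number of fixed points
goes back to Arnold's discussion of the Poincar\'e--Birkhoff theorem in~\cite[Appendix~9]{Arn}.

\section{The delay equation and its linearization}\label{s:setup}

Embed $M$ in some $\R^d$. For $x\in M$ define a linear map $\Pi(x)\colon\R^d\to T_xM\subset\R^d$ by
$$
\omega\bigl(\eta,\Pi(x)a\bigr)\,=\,\langle a,\eta\rangle\qquad\text{for all }\eta\in T_xM .
$$
The restriction to $M$ of a function $G$ on $\R^d$ then has Hamiltonian vector field $\Pi\,\nabla G$.
Extend the matrix-valued map $\Pi$ to $\R^d$, and $H,K$ to $\R^d\times S^1$, smoothly and with compact support.
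Let $E=C^0(S^1,\R^d)$ with the supremum norm $\|\cdot\|$, and for $v\in E$ set
\begin{align*}
\Phi(v)&\,=\,\int_0^1H_t\bigl(v(t)\bigr)\,K_{t-\tau}\bigl(v(t-\tau)\bigr)\,dt,\\
g(v)(t)&\,=\,H_{t+\tau}\bigl(v(t+\tau)\bigr)\,\nabla K_t(v(t))+K_{t-\tau}\bigl(v(t-\tau)\bigr)\,\nabla H_t(v(t)).
\end{align*}
The shift by the fixed time $\tau$ is a linear isometry of~$E$ that preserves integrals, and $H,K$ have compact support. Hence:
\begin{itemize}
\item[$(*)$] The maps $\Phi\colon E\to\R$ and $g\colon E\to E$ are smooth,
$d\Phi(v)\,\xi=\int_0^1\langle g(v),\xi\rangle\,dt$, and both $g$ and its derivative $Dg$ are bounded on~$E$.
\end{itemize}
Define $Y\colon E\to E$ by the pointwise product $Y(v)=\Pi(v)\,g(v)$.
For loops in~$M$, equation~\eqref{e:delay} reads $\dot v=Y(v)$, and
$$
d\A(v)\,\eta\,=\,\int_0^1\omega\bigl(\eta,\dot v-Y(v)\bigr)\,dt .
$$
At a critical point $\dot v-Y(v)$ vanishes, so differentiating once more gives the Hessian
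\begin{equation}\label{e:hess}
d^2\A(v)(\xi,\eta)\,=\,\int_0^1\omega\bigl(\eta,\dot\xi-DY(v)\,\xi\bigr)\,dt .
\end{equation}

For any smooth map $Z\colon E\to E$ let $\Per(Z)$ be the set of contractible $C^1$-loops $v$ in~$M$ with $\dot v=Z(v)$.
Call $v\in\Per(Z)$ \emph{degenerate} if there is a non-zero $\xi\in C^1(S^1,\R^d)$ with
\begin{equation}\label{e:lin}
\dot\xi\,=\,DZ(v)\,\xi\qquad\text{and}\qquad\xi(t)\in T_{v(t)}M\ \text{ for all }t .
\end{equation}
For $Z=Y$ such $v$ and $\xi$ are smooth, because $Y(v)$ and $DY(v)\,\xi$ are of class $C^k$ whenever $v$ and $\xi$ are.
Together with~\eqref{e:hess} this gives

\begin{Lemma}\label{l:crit}
The set of critical points of $\A$ is $\Per(Y)$.
Under the hypothesis of Theorem~\ref{t:main}, no element of $\Per(Y)$ is degenerate.
\end{Lemma}

\section{A boundary value problem without delay}\label{s:bvp}

Give $M\times\R^{2m}$ the symplectic form $\omega\oplus\sum_jdq_j\wedge dp_j$,
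and let $F(x,q,p,t)$ be a smooth function on $M\times\R^{2m}\times S^1$.
We look for paths $(v,q,p)\colon[0,1]\to M\times\R^{2m}$ that solve Hamilton's equations
\begin{equation}\label{e:ham}
\dot v=X_{F(\cdot,q,p,t)}(v),\qquad\dot q=-\partial_pF,\qquad\dot p=\partial_qF
\end{equation}
with the boundary conditions
\begin{equation}\label{e:bc}
v(0)=v(1),\qquad q(0)=0,\qquad p(1)=0 .
\end{equation}
A solution is \emph{contractible} if the loop $v$ is contractible in~$M$.
It is \emph{non-degenerate} if the linearization of \eqref{e:ham}--\eqref{e:bc} along it has only the zero solution.

\begin{Lemma}\label{l:bvp}
Let $M$ be closed and symplectically aspherical, and let $\partial_qF$ and $\partial_pF$ be bounded.
If all contractible solutions of \eqref{e:ham}--\eqref{e:bc} are non-degenerate, then their number $n$ is at least $\SB(M)$.
\end{Lemma}

\begin{proof}
{\it Step 1: Making $F$ periodic.}
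Choose $R$ larger than $\sup|\partial_qF|$ and $\sup|\partial_pF|$.
Let $u\colon\R\to\R$ be a smooth periodic function, of period $\ell$ say, with $|u'|\le1$ and $u(r)=r$ on $[-R,R]$.
We apply functions on $\R$ to vectors componentwise.
The Hamiltonian $F(x,u(q),u(p),t)$ obeys the same derivative bounds as~$F$.
Since $q(0)=0$ and $p(1)=0$, the solutions for either Hamiltonian stay in $M\times(-R,R)^{2m}$, where the two agree.
We may therefore assume that $F$ is $\ell$-periodic in every $q_j$ and~$p_j$.
Its time-1 map
$$
\varphi\colon(x_0,q_0,p_0)\,\mapsto\,(x_1,q_1,p_1)
$$
then commutes with the translations by $\ell\Z^{2m}$. We work on the closed manifold
$$
W\,=\,M\times\bigl(\R^{2m}/2\ell\Z^{2m}\bigr).
$$
It is symplectically aspherical, and $\SB(W)=4^m\SB(M)$ by the K\"unneth formula.

\smallskip
{\it Step 2: Relaxing the boundary conditions.}
Put $w(r)=\sin(\pi r/\ell)$. For $\varepsilon\ge0$ consider the following equations for the initial point $(x_0,q_0,p_0)$:
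\begin{equation}\label{e:eps}
x_1=x_0,\qquad w(p_1)=\varepsilon\,(q_0-q_1),\qquad w(q_0)=\varepsilon\,(p_0-p_1).
\end{equation}
They are invariant under $2\ell\Z^{2m}$, so we regard them as equations on~$W$.
Call a solution contractible if the $M$-component of its trajectory under~\eqref{e:ham} is a contractible loop.

For $\varepsilon=0$ the equations say that $x_1=x_0$ and $(q_0,p_1)\in\ell\Z^{2m}$.
Each such trajectory is the translate, by the vector $(q_0,p_1)$, of a unique solution of \eqref{e:ham}--\eqref{e:bc},
and all translates by $\ell\Z^{2m}$ occur.
As $\ell\Z^{2m}/2\ell\Z^{2m}$ has $4^m$ elements, there are exactly $4^mn$ contractible solutions in~$W$.
The zeros of $w$ are simple, so at these solutions the linearization of~\eqref{e:eps} is
$\hat x_1=\hat x_0$, $\hat p_1=0$, $\hat q_0=0$.
By assumption it has only the zero solution. There are as many equations as unknowns, and so the contractible solutions are transverse.

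Uniformly close loops in $M$ are homotopic. Hence the contractible solutions form an open and closed subset
of the compact set of all solutions in $\{0\le\varepsilon\le1\}\times W$.
The implicit function theorem now shows that $n$ is finite, and that for small $\varepsilon>0$
the system~\eqref{e:eps} still has exactly $4^mn$ contractible solutions in~$W$, all transverse.
Fix such an~$\varepsilon$.

\smallskip
{\it Step 3: Two shears.}
The maps
$$
\alpha(x,q,p)=\bigl(x,\,q+\tfrac1\varepsilon w(p),\,p\bigr),\qquad
\beta(x,q,p)=\bigl(x,\,q,\,p+\tfrac1\varepsilon w(q)\bigr)
$$
are the time-1 maps of the Hamiltonians $\frac{\ell}{\pi\varepsilon}\sum_j\cos(\pi p_j/\ell)$ and
$-\frac{\ell}{\pi\varepsilon}\sum_j\cos(\pi q_j/\ell)$, which descend to~$W$.
For $z=(x_0,q_0,p_0)\in M\times\R^{2m}$, the system~\eqref{e:eps} is the equation
$$
\alpha(\varphi(z))\,=\,\beta^{-1}(z)
$$
with its last two components multiplied by~$\varepsilon$.
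So its solutions are the fixed points of $\beta\circ\alpha\circ\varphi$ in $M\times\R^{2m}$,
and transverse solutions are non-degenerate fixed points.

Run the three Hamiltonian flows one after the other, reparametrizing time so that each is stationary near its ends.
This is the flow of a smooth Hamiltonian $W\times S^1\to\R$.
A 1-periodic orbit of it is contractible if and only if its lift to $M\times\R^{2m}$ is closed and its $M$-component is contractible.
The shears do not move the $M$-component.
The contractible 1-periodic orbits therefore correspond to the $4^mn$ solutions found in Step~2, and they are non-degenerate.
Floer's theorem yields $4^mn\ge\SB(W)=4^m\SB(M)$.
\end{proof}

\section{Delay equations with finitely many Fourier modes}\label{s:modes}

For $N\ge1$ the Fej\'er operator $\sigma_N\colon E\to E$ is given by
$$
(\sigma_Nv)(t)\,=\,\sum_{|k|<N}\Bigl(1-\frac{|k|}{N}\Bigr)\int_0^1e^{2\pi ik(t-s)}\,v(s)\,ds .
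$$
It is symmetric for the $L^2$-product. The $L^2$-gradient of $\Phi\circ\sigma_N$ at $v$ is thus $\sigma_N\,g(\sigma_Nv)$,
and we approximate $Y$ by
$$
Y_N(v)\,=\,\Pi(v)\,\sigma_N\,g(\sigma_Nv).
$$
We fix $N$ and rewrite the equation $\dot v=Y_N(v)$ in the form \eqref{e:ham}--\eqref{e:bc}.

Let $B(t)$ be a $d\times m$ matrix whose columns form an $L^2$-orthonormal basis of the $\R^d$-valued trigonometric
polynomials of degree less than~$N$. Define $c\colon E\to\R^m$ and $f\colon\R^m\to\R$ by
$$
c(v)\,=\,\int_0^1B(t)^Tv(t)\,dt,\qquad f(q)\,=\,\Phi\bigl(\sigma_N(Bq)\bigr).
$$
By $(*)$ the function $f$ is smooth and its Hessian $\nabla^2f$ is bounded.
The loops $v$ and $B\,c(v)$ have the same Fourier coefficients of order $|k|<N$, whence $\Phi(\sigma_Nv)=f(c(v))$.
Taking $L^2$-gradients and multiplying by $\Pi(v)$ we get
\begin{equation}\label{e:YN}
Y_N(v)\,=\,\Pi(v)\,B\,\nabla f(c(v))\qquad\text{for all }v\in E .
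\end{equation}
On $M\times\R^{2m}$ take the Hamiltonian
$$
F(x,q,p,t)\,=\,\bigl\langle B(t)\bigl(\nabla f(q)-p\bigr),\,x\bigr\rangle .
$$
Its derivatives $\partial_pF=-B^Tx$ and $\partial_qF=\nabla^2f(q)\,B^Tx$ are bounded, since $M$ is compact.
Along its trajectories $\dot p=\nabla^2f(q)\,\dot q$, so that $\lambda:=\nabla f(q)-p$ is constant.
In the coordinates $(x,q,\lambda)$ the problem \eqref{e:ham}--\eqref{e:bc} becomes
\begin{equation}\label{e:aux}
\begin{gathered}
\dot v=\Pi(v)\,B\lambda,\qquad\dot q=B^Tv,\qquad\dot\lambda=0,\\
v(0)=v(1),\qquad q(0)=0,\qquad\lambda=\nabla f(q(1)).
\end{gathered}
\end{equation}
The conditions on $q$ and $\lambda$ say precisely that $q(t)=\int_0^tB^Tv\,ds$ and $\lambda=\nabla f(c(v))$.
By~\eqref{e:YN}, what remains is the equation $\dot v=Y_N(v)$ for the loop~$v$.
Thus $(v,q,\lambda)\mapsto v$ is a bijection from the contractible solutions of~\eqref{e:aux} to $\Per(Y_N)$.

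In the same way, a solution $(\hat v,\hat q,\hat\lambda)$ of the linearization of~\eqref{e:aux} satisfies
$\hat q(t)=\int_0^tB^T\hat v\,ds$ and $\hat\lambda=\nabla^2f(c(v))\,c(\hat v)$,
and $\hat v$ is a 1-periodic tangent field along $v$ with
$$
\tfrac{d}{dt}\hat v\,=\,\bigl(D\Pi(v)\,\hat v\bigr)B\lambda+\Pi(v)\,B\hat\lambda\,=\,DY_N(v)\,\hat v .
$$
If $v\in\Per(Y_N)$ is not degenerate, then $\hat v=0$, and hence also $\hat q=0$ and $\hat\lambda=0$.
From Lemma~\ref{l:bvp} we therefore obtain

\begin{Lemma}\label{l:modes}
Let $M$ be closed and symplectically aspherical. For every $N$, the set $\Per(Y_N)$ contains a degenerate element
or has at least $\SB(M)$ elements.
\end{Lemma}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

It remains to let $N\to\infty$. The Fej\'er kernel is non-negative and has integral one, so $\|\sigma_Nv\|\le\|v\|$.
By Fej\'er's theorem $\sigma_Nv\to v$ for every $v\in E$.
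Consequently $\sigma_Nv_N\to v$ whenever $v_N\to v$ in~$E$.
We combine these facts with $(*)$, the definition of $Y_N$ and the formula
$$
DY_N(v)\,\xi\,=\,\bigl(D\Pi(v)\,\xi\bigr)\,\sigma_N\,g(\sigma_Nv)+\Pi(v)\,\sigma_N\,Dg(\sigma_Nv)\,\sigma_N\xi ,
$$
and find:
\begin{itemize}
\item[(a)] There is a constant $C$ with $\|Y_N(v)\|\le C$ and $\|DY_N(v)\,\xi\|\le C\|\xi\|$ for all $N$ and all $v,\xi\in E$.
\item[(b)] If $v_N\to v$ and $\xi_N\to\xi$ in $E$ along a sequence $N\to\infty$, then
$Y_N(v_N)\to Y(v)$ and $DY_N(v_N)\,\xi_N\to DY(v)\,\xi$ in~$E$.
\end{itemize}
By (a) and the Arzel\`a--Ascoli theorem, any sequence $v_N\in\Per(Y_N)$ with $N\to\infty$ has a subsequence that converges
uniformly to a loop $v$ in~$M$, which is again contractible. By (b) we have $\dot v_N\to Y(v)$, and so $v\in\Per(Y)$.

Suppose that the theorem fails. Then $\#\Per(Y)<\SB(M)$ by Lemma~\ref{l:crit}.
One of the two alternatives of Lemma~\ref{l:modes} holds for infinitely many~$N$.
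In what follows we pass to subsequences without changing the notation.

\medskip\noindent
{\bf Case 1:} {\it $\Per(Y_N)$ contains a degenerate element $v_N$.}
We may assume that $v_N\to v\in\Per(Y)$. Put $v_N'=v_N$, and let $\xi_N$ be a solution of~\eqref{e:lin}
for $Y_N$ along $v_N$ with $\|\xi_N\|=1$.

\medskip\noindent
{\bf Case 2:} {\it $\Per(Y_N)$ contains $\SB(M)$ distinct elements.}
We may assume that each of these $\SB(M)$ sequences converges to an element of $\Per(Y)$.
Two of them, say $v_N\ne v_N'$, must have the same limit~$v$.
Put $\xi_N=(v_N'-v_N)/\|v_N'-v_N\|$.

\medskip
In both cases $\|\xi_N\|=1$ and
$$
\dot\xi_N\,=\,\int_0^1DY_N\bigl(v_N+r\,(v_N'-v_N)\bigr)\,\xi_N\,dr .
$$
By (a) and the Arzel\`a--Ascoli theorem we may assume that $\xi_N\to\xi$ in~$E$, where $\|\xi\|=1$.
By (a), (b) and dominated convergence, the integral tends to $DY(v)\,\xi$ in~$E$.
Hence $\xi$ is of class $C^1$ and $\dot\xi=DY(v)\,\xi$.
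Finally, the component of $\xi_N(t)$ orthogonal to $T_{v_N(t)}M$ tends to zero.
In Case~1 it vanishes. In Case~2 it is $O(\|v_N'-v_N\|)$, because for $x,x'$ in the compact submanifold $M$
the component of $x'-x$ orthogonal to $T_xM$ is $O(|x'-x|^2)$.
So $\xi(t)\in T_{v(t)}M$ for all~$t$, and $v\in\Per(Y)$ is degenerate.
This contradicts Lemma~\ref{l:crit} and proves Theorem~\ref{t:main}. \qed

\begin{Rmk}\label{r:more}
(i) After Section~\ref{s:setup} we used nothing about $\Phi$ except~$(*)$.
So for every $\Phi$ with this property, $\Per(Y)$ contains a degenerate element or has at least $\SB(M)$ elements.
On closed symplectically aspherical manifolds this covers all the functionals in Sections 2 and~4 of~\cite{AFS}:
their gradients are computed there, and $(*)$ holds once the functions involved are extended with compact support.

\smallskip
(ii) Asphericity served only to define $\A$ and to apply Floer's theorem to~$W$.
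Equation~\eqref{e:delay} and the notion of degeneracy in~\eqref{e:lin} make sense without it.
By Fukaya--Ono~\cite{FuOn} and Liu--Tian~\cite{LiTi}, Floer's theorem holds for every closed symplectic manifold $W$
if $\SB(W)$ is replaced by $\dim H_*(W;\Q)$.
If we quote this result at the end of the proof of Lemma~\ref{l:bvp}, the rest of the argument is unchanged.
Hence on any closed symplectic manifold~$M$, if no contractible 1-periodic solution of~\eqref{e:delay} is degenerate,
then there are at least $\dim H_*(M;\Q)$ such solutions.
\end{Rmk}

\end{document}
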